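\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Adjoint double shuffle relations in mould theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moulds, double shuffle relations, adjoint multiple zeta values}
\subjclass[2020]{Primary~11M32, Secondary~16T05, 17B01}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\f}{\mathfrak{f}_\Gamma}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\AdDMR}{\mathsf{AdDMR}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\addmr}{\mathfrak{addmr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\corr}{\mathrm{corr}}
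\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\begin{abstract}
Jarossay asked whether the double shuffle relations for a group-like series $\Phi$ can be recovered from the adjoint double shuffle relations, which are the ones satisfied by $\Phi^{-1}f_1\Phi$. We show that they can: the map $\DMR_0\to\AdDMR_0$ is bijective over every commutative $\Q$-algebra, and so is its cyclotomic analogue at every level. This was known only at level one and under additional relations. The proof rewrites the adjoint relations as the quasi-invariance of a mould under a family of involutions.
\end{abstract}

\maketitle

{\small \tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Racinet \cite{R} organised the double shuffle relations among multiple zeta values (MZVs), and among their cyclotomic analogues, into equations for a group-like series $\Phi$. The solutions with $\zeta(2)=0$ form a group $\DMR_0$. In the study of finite, symmetric and $p$-adic MZVs, however, the series which comes up first is the conjugate $\Phi^{-1}f_1\Phi$. Its coefficients, the adjoint MZVs, make up the $t$-adic symmetric MZVs and the $p$-adic expansions of multiple harmonic sums (cf.\ \cite{J1,J2,OSY}). They obey a harmonic product formula of their own, which defines the adjoint double shuffle set $\AdDMR_0$. Jarossay embedded $\DMR_0$ into this set and asked whether the two coincide (\cite[Question 3.2.8]{J1}). Anzawa \cite{A1} pointed out that the series must be assumed conjugate to $f_1$, stated the question in that form for groups and for Lie algebras, and compared dimensions up to weight $10$. In \cite{A2} he answered it for the solutions which satisfy a further family of equations, the adjoint reduction relations, and left open whether every solution satisfies them.

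This paper answers the question without extra relations, and for roots of unity of any order $N$. The results are the following:
\begin{itemize}
\item A quasi-involutive form of the adjoint double shuffle relations (Proposition \ref{prop:quasi}).
\item The adjoint reduction relations follow from the adjoint double shuffle relations (Theorem \ref{thm:D}).
\item The isomorphism $\dmr_0\simeq\addmr_0$ under $\psi\mapsto[f_1,\psi]$ (Theorem \ref{thm:Lie}).
\item The isomorphism (Theorem \ref{thm:group})
$$\DMR_0(R)\simeq\AdDMR_0(R)$$
under $\Phi\mapsto\Phi^{-1}f_1\Phi$, for every $N$ and every commutative $\Q$-algebra $R$, and a version with $\zeta(2)\neq0$ for $N=1$ (Theorem \ref{thm:mu}).
\item At every level, $\dmr_0$ acts by special derivations (Corollary \ref{cor:special}). For $N=1$ this is a known theorem (cf.\ \cite{EF,S,Ren}).
\end{itemize}

We use the language of moulds, following Furusho, Hirose and Komiyama \cite{FHK}. They write the pentagon equation as the invariance of a mould under an involution up to an unspecified factor, and then show that this factor is forced. The adjoint relations take a similar form. The error term is now only known to be translation invariant, and the task is to prove that it comes from a constant mould. The main tool is the inverse of the polar symmetril mould $\mathsf{pic}$ of \cite{E,FHK}. Two further ingredients, the use of translations and the two expansions of $\psi f_1$ behind \eqref{eq:res}, occur in \cite{A2} in another notation. The vanishing theorem of \S\ref{sec:D} is the new step.

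\section{Preparation on mould theory}

The double shuffle set and its adjoint variant are recalled in \S\ref{sec:DMR} and \S\ref{sec:AdDMR}. In \S\ref{sec:moulds} we pass from series to moulds, and in \S\ref{sec:quasi} we put the adjoint relations into quasi-involutive form.

\subsection{Review on the double shuffle set}\label{sec:DMR}
Throughout, $\Gamma$ is a cyclic group of order $N$ with unit $1$, and $R$ is a commutative $\Q$-algebra. Let $\f$ be the free Lie algebra over $\Q$ on $f_0$ and $f_\sigma$ ($\sigma\in\Gamma$). Let $U\f$ be its enveloping algebra and $S$ the antipode. The \emph{weight} of a word is its length, and its \emph{depth} is the number of its letters other than $f_0$. We write $\langle h|w\rangle$ for the coefficient of a word $w$ in a series $h$. The automorphism $t_\sigma$ fixes $f_0$ and sends $f_{\sigma'}$ to $f_{\sigma\sigma'}$.

Let $\Q\langle Y\rangle$ be the free algebra on letters $Y_{k,\sigma}$ of weight $k$ ($k\geq1$, $\sigma\in\Gamma$), with the harmonic coproduct
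$$\Delta_*Y_{k,\sigma}=Y_{k,\sigma}\otimes1+1\otimes Y_{k,\sigma}+\sum_{i+j=k,\ \sigma'\sigma''=\sigma}Y_{i,\sigma'}\otimes Y_{j,\sigma''}.$$
The linear map $\pi_Y:U\f\to\Q\langle Y\rangle$ kills the words ending in $f_0$, and
$$\pi_Y(f_0^{k_1-1}f_{\sigma_1}\cdots f_0^{k_r-1}f_{\sigma_r})=Y_{k_1,\sigma_1}Y_{k_2,\sigma_1^{-1}\sigma_2}\cdots Y_{k_r,\sigma_{r-1}^{-1}\sigma_r}.$$
All maps are extended to series with coefficients in $R$. Put
$$\zeta_h(n)=\langle h|f_0^{n-1}f_1\rangle,\qquad h_\corr=\sum_{n\geq2}\frac{(-1)^{n-1}}{n}\zeta_h(n)Y_{1,1}^n.$$
We call $h$ \emph{normalised} if $\langle h|f_0\rangle=\langle h|f_1\rangle=0$ and $\langle h|f_\sigma\rangle=\langle h|f_{\sigma^{-1}}\rangle$ for all $\sigma$.

\begin{defn}[\cite{R}]
(1). $\DMR_0(R)$ is the set of normalised group-like series $\Phi$ over $R$ such that $\zeta_\Phi(2)=0$ and $\Phi_*:=\exp(\Phi_\corr)\pi_Y(\Phi)$ is group-like for $\Delta_*$. For $N=1$ and $\mu\in R$, the set $\DMR_\mu(R)$ is defined in the same way with $\zeta_\Phi(2)=-\mu^2/24$.

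(2). $\dmr_0$ is the space of normalised $\psi\in\f$ such that $\psi_*:=\pi_Y(\psi)+\psi_\corr$ is primitive for $\Delta_*$ and
\begin{equation}\label{eq:even}
\langle\psi|f_0^{n-1}f_\sigma\rangle=(-1)^{n-1}\langle\psi|f_0^{n-1}f_{\sigma^{-1}}\rangle\qquad(n\geq1,\ \sigma\in\Gamma).
\end{equation}
\end{defn}

Let $\Phi\circledast\Phi'=\Phi\cdot\Phi'\bigl(f_0,(t_\sigma(\Phi)^{-1}f_\sigma t_\sigma(\Phi))_\sigma\bigr)$ be the Ihara product and $\exp^\circledast$ its exponential map.

\begin{thm}[{\cite[Th\'eor\`eme I and \S3]{R}}]\label{thm:Racinet}
The set $\DMR_0(R)$ is a group under $\circledast$, and $\exp^\circledast$ maps $R\widehat\otimes\dmr_0$ bijectively onto it. For $N=1$, each $\DMR_\mu(R)$ is non-empty and is a left torsor under this group.
\end{thm}

A normalised Lie series and its image under $\exp^\circledast$ have the same depth one part. Hence \eqref{eq:even} gives
\begin{equation}\label{eq:evenzeta}
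\zeta_\Phi(2m)=0\qquad(\Phi\in\DMR_0(R),\ m\geq1).
\end{equation}
If $\psi$ is homogeneous of weight $n$, then
\begin{equation}\label{eq:step}
\exp^\circledast(\psi)\circledast\Phi\equiv\Phi+\psi\quad\text{modulo weight}>n.
\end{equation}

\subsection{The adjoint double shuffle set}\label{sec:AdDMR}
Let $T$ be a central variable of weight one. The linear map $h\mapsto h_\#$ from $U\f$ to $\Q[\Gamma][T]\otimes\Q\langle Y\rangle$ kills the words which do not end in some $f_\sigma$, and
$$(f_0^lf_{\sigma_0}f_0^{k_1-1}f_{\sigma_1}\cdots f_0^{k_r-1}f_{\sigma_r})_\#=T^l[\sigma_0]\,Y_{k_1,\sigma_0^{-1}\sigma_1}\cdots Y_{k_r,\sigma_{r-1}^{-1}\sigma_r}.$$
It lowers the weight by one. We extend $\Delta_*$ linearly over $\Q[\Gamma][T]$.

\begin{defn}[cf.\ \cite{J1,A1,A2}]\label{def:Ad}
(1). $\AdDMR_0(R)$ is the set of series $\Theta=\Phi^{-1}f_1\Phi$, with $\Phi$ normalised and group-like over $R$, such that $\Theta_\#$ is group-like for $\Delta_*$.

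(2). $\addmr_0$ is the space of elements $[f_1,\psi]$, with $\psi\in\f$ normalised, such that $[f_1,\psi]_\#$ is primitive for $\Delta_*$.
\end{defn}

The centraliser of $f_1$ consists of the series in $f_1$. So the normalised $\Phi$ and $\psi$ are determined by $\Theta$ and $[f_1,\psi]$.

\begin{rem}
For $N=1$ this is the definition of \cite{A2}, except that there the terms of weight $3$ are also required to vanish. By Theorems \ref{thm:Lie} and \ref{thm:group} they vanish automatically. For $N>1$ our condition has coefficients in the group ring, so it is imposed for all characters of $\Gamma$ at once. We claim nothing about a single character.
\end{rem}

\subsection{Moulds}\label{sec:moulds}
We use the dictionary between series and moulds (cf.\ \cite{E} and \cite[\S1]{FHK}), after a Fourier transform on $\Gamma$. Let $K$ be the $N$-th cyclotomic field. From now on scalars are extended to $K$, which does not affect the validity of any equation.

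Let $C=\operatorname{Hom}(\Gamma,K^\times)$, written additively, and put $V=K\times C$. Points of $V$ are written $v=(x,\chi)$, $v_i=(x_i,\chi_i)$ and so on. We put $\delta(v,v')=1$ if $\chi=\chi'$, and $\delta(v,v')=0$ otherwise. Let $\M_r$ be the space of functions $V^r\to K$ which are polynomial in $x_1,\dots,x_r$. The algebra of \emph{moulds} is the tensor algebra $\M=\bigoplus_r\M_r$ of $\M_1$, so that
$$(AB)(v_1,\dots,v_r)=\sum_{j=0}^rA(v_1,\dots,v_j)B(v_{j+1},\dots,v_r).$$
We call $r$ the depth. We identify $K\langle Y\rangle$ with $\M$ by $Y_{k,\sigma}\mapsto N^{-1}x^{k-1}\chi(\sigma)$, and write $e=NY_{1,1}$ for the constant function $1\in\M_1$. Put $\bar\Delta A=\Delta_*A-A\otimes1-1\otimes A$. Then
\begin{equation}\label{eq:Delta1}
(\bar\Delta m)(v;v')=\delta(v,v')\frac{m(v)-m(v')}{x-x'}\qquad(m\in\M_1).
\end{equation}

Primitive and group-like elements for $\Delta_*$ are called \emph{alternil} and \emph{symmetril}. A mould is \emph{alternal} if it is a Lie element of the tensor algebra, that is, if its sums over shuffles vanish. An alternal $A\in\M_r$ satisfies
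\begin{equation}\label{eq:antipode}
A(v_1,\dots,v_r)=(-1)^{r-1}A(v_r,\dots,v_1).
\end{equation}

We regard $h\in U\f$ as a family of functions $h(v_0,\dots,v_r)$, one for each depth $r$, by the rule
$$(f_0^{k_0}f_{\sigma_1}\cdots f_{\sigma_r}f_0^{k_r})(v_0,\dots,v_r)=N^{-r}\prod_{i=0}^rx_i^{k_i}\prod_{i=1}^r(\chi_{i-1}-\chi_i)(\sigma_i).$$
This is the map $\mathsf{vimo}$ of mould theory. Put $s=\sum_\sigma f_\sigma$. For $\tau=(z,\chi)\in V$, let $h_\#(\tau)\in\M$ be the value of $h_\#$ at $T=z$ and $[\sigma]=\chi(\sigma)$.

\begin{lem}\label{lem:vimo}
\begin{enumerate}
\item $(hh')(v_0,\dots,v_r)=\sum_jh(v_0,\dots,v_j)h'(v_j,\dots,v_r)$. Moreover $f_0(v_0)=x_0$, $f_1(v_0,v_1)=1/N$ and $s(v_0,v_1)=\delta(v_0,v_1)$.
\item We have
\begin{align*}
(t_\sigma h)(v_0,\dots,v_r)&=(\chi_0-\chi_r)(\sigma)\,h(v_0,\dots,v_r),\\
(Sh)(v_0,\dots,v_r)&=(-1)^rh(-v_r,\dots,-v_0).
\end{align*}
\item We have
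\begin{align*}
\pi_Y(h)(v_1,\dots,v_r)&=h(v_1,\dots,v_r,0),\\
h_\#(\tau)(v_1,\dots,v_r)&=N\,h(\tau,v_1,\dots,v_r,0).
\end{align*}
\item For $r\geq1$, the Lie elements of depth $r$ correspond bijectively to the functions $F(v_0-v_1,\dots,v_{r-1}-v_r)$ with $F\in\M_r$ alternal.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1)--(3) are checked on words. By Lazard elimination, the Lie elements of positive depth form the free Lie algebra on the elements $\ad(f_0)^kf_\sigma$. Such an element gives the function $N^{-1}x^k\chi(\sigma)$ evaluated at $v_0-v_1$. These functions form a basis of $\M_1$, so (4) follows from (1).
\end{proof}

In particular, if $h$ is a Lie element or a group-like series with $\langle h|f_0\rangle=0$, then $h(v_0,\dots,v_r)$ is invariant under simultaneous translation of its variables.

\subsection{Quasi-involutive reformulation}\label{sec:quasi}
For $\bv=(v_1,\dots,v_r)$ and $\tau\in V$, we write $\bv+\tau=(v_1+\tau,\dots,v_r+\tau)$. Define
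$$(\theta_\tau A)(\bv)=A(\bv-\tau),\qquad(\iota A)(v_1,\dots,v_r)=(-1)^rA(-v_r,\dots,-v_1).$$
Then $\theta_\tau$ is an automorphism of $\M$, the map $\iota$ is an anti-automorphism, and each $\theta_\tau\iota$ is an involution. By \eqref{eq:Delta1} all these maps commute with $\Delta_*$. We have $\theta_\tau e=e$ and $\iota e=-e$. For series over $R$, we take $z$ to be the variable $T$ and complete with respect to the weight.

\begin{prop}\label{prop:quasi}
(1). For a normalised group-like series $\Phi$,
$$(\Phi^{-1}f_1\Phi)_\#(\tau)=\theta_\tau\iota(\pi_Y\Phi)\cdot\pi_Y\Phi.$$
Thus $\Phi^{-1}f_1\Phi\in\AdDMR_0(R)$ if and only if $\pi_Y\Phi$ is fixed, up to a symmetril factor, by each involution $A\mapsto\theta_\tau\iota(A)^{-1}$.

(2). For a normalised $\psi\in\f$,
$$[f_1,\psi]_\#(\tau)=\pi_Y\psi+\theta_\tau\iota(\pi_Y\psi).$$
Thus $[f_1,\psi]\in\addmr_0$ if and only if $\B:=\bar\Delta\pi_Y\psi$ satisfies
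\begin{equation}\label{eq:B}
(\iota\otimes\iota)\B=-\B,\qquad(\theta_\tau\otimes\theta_\tau)\B=\B\quad(\tau\in V).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:vimo},
$$(\Phi^{-1}f_1\Phi)_\#(\tau)(\bv)=\sum_j\Phi^{-1}(\tau,v_1,\dots,v_j)\,\Phi(v_{j+1},\dots,v_r,0).$$
Since $\Phi^{-1}=S\Phi$ and $\Phi$ is translation invariant, the first factor equals $\theta_\tau\iota(\pi_Y\Phi)(v_1,\dots,v_j)$. This proves (1). The formula in (2) is obtained in the same way from $S\psi=-\psi$. Its right hand side is alternil if and only if $\B+(\theta_\tau\iota)^{\otimes2}\B=0$. Taking first $\tau=0$ and then any $\tau$ gives \eqref{eq:B}.
\end{proof}

\section{The obstruction mould}\label{sec:D}

In this section $\psi\in\f$ is homogeneous of weight $n\geq2$. In \S\ref{sec:special} we attach to $\psi$ a mould $D$, which vanishes exactly when $\psi$ defines a special derivation. Its coproduct is computed in \S\ref{sec:coproduct}. A rigidity statement is proved in \S\ref{sec:rigid}, and in \S\ref{sec:vanish} it is used to show that the adjoint relations force $D=0$.

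\subsection{The mould $D$ and special derivations}\label{sec:special}
For $\tau=(z,\chi)\in V$, define moulds $P(\tau)$ and $Q(\tau)$ by
$$P(\tau)(\bv)=\psi(\bv,\tau),\qquad Q(\tau)(\bv)=\psi(\tau,\bv).$$
They are polynomial in $z$ and have no part of depth $0$. As in Proposition \ref{prop:quasi},
\begin{equation}\label{eq:PQ}
P(\tau)=\theta_\tau(\pi_Y\psi),\qquad Q(\tau)=-\theta_\tau\iota(\pi_Y\psi).
\end{equation}
Put
$$G_\chi(z)=1+\sum_{k\geq1}\sum_{\sigma\in\Gamma}\chi(\sigma)^{-1}Y_{k,\sigma}z^{-k}\in\M[[z^{-1}]].$$
By the definition of $\Delta_*$, this series is symmetril. Its depth one part is the polar function $v_1\mapsto\delta(\tau,v_1)/(z-x_1)$. For $N=1$ it is the inverse of the mould $\mathsf{pic}=1/(x_1\cdots x_r)$ translated by $z$.

\begin{defn}
Put
$$\widetilde D_\chi(z)=P(z,\chi)G_\chi(z)-G_\chi(z)Q(z,\chi)\in\M((z^{-1})).$$
We denote its polynomial part in $z$ by $D(\tau)$, and put $D=D(0)$.
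\end{defn}

For a polynomial $p$ we have
\begin{equation}\label{eq:division}
\frac{p(z)}{z-x}=\frac{p(z)-p(x)}{z-x}+p(x)z^{-1}+O(z^{-2}).
\end{equation}
Hence, for $\bv=(v_1,\dots,v_r)$,
\begin{equation}\label{eq:D}
\begin{split}
D(\tau)(\bv)=\psi(\bv,\tau)-\psi(\tau,\bv)&+\delta(\tau,v_r)\frac{\psi(v_1,\dots,v_{r-1},\tau)-\psi(\bv)}{z-x_r}\\
&-\delta(\tau,v_1)\frac{\psi(\tau,v_2,\dots,v_r)-\psi(\bv)}{z-x_1}.
\end{split}
\end{equation}
In particular $D(\tau)=\theta_\tau D$. Let $\Res$ denote the coefficient of $z^{-1}$. By \eqref{eq:division}, the sums $\sum_\chi\Res(PG_\chi)$ and $\sum_\chi\Res(G_\chi Q)$ both take the value $\psi(\bv)$ at $\bv$. Therefore
\begin{equation}\label{eq:res}
\sum_{\chi\in C}\Res\widetilde D_\chi=0.
\end{equation}

We say that $W\in\M_d$ satisfies the \emph{linear shuffle relations} if there is an alternal $F\in\M_{d+1}$ such that
$$W(u_0,u_0+u_1,\dots,u_0+\dots+u_{d-1})=F(u_0,\dots,u_d)\quad\text{whenever }u_0+\dots+u_d=0.$$
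Put $f_\infty=f_0-s$ and $\Psi=\sum_\sigma[f_\sigma,t_\sigma\psi]$.

\begin{prop}\label{prop:special}
We have $D=0$ if and only if $\Psi\in[f_\infty,\f]$. If $D\neq0$, then its non-zero part of lowest depth satisfies the linear shuffle relations.
\end{prop}

\begin{proof}
For $h\in U\f$ of weight $n+1$, let $h^\flat$ be obtained by replacing the first and the last letter of each word by $s$ whenever that letter is $f_0$. Define $\rho(h)\in\M$ by $\rho(h)(\bv)=h^\flat(0,\bv,0)$. This map has two evident properties:
\begin{enumerate}
\item[(i)] $\rho([f_\infty,\eta])=0$ for every $\eta$ of weight $n$.
\item[(ii)] If $h$ has depth $\geq d+1$, then $\rho(h)$ has depth $\geq d$, and its depth $d$ part is $h(0,v_1,\dots,v_d,0)$.
\end{enumerate}

We claim that $\rho(\Psi)=D$. Let $\psi'f_0$ and $f_0\psi''$ be the parts of $\psi$ which respectively end and begin with $f_0$. Let $\Psi^\circ$ be the part of $\Psi$ which does neither. Then
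$$\Psi^\flat=\Psi^\circ+\sum_\sigma f_\sigma\,t_\sigma(\psi')\,s-\sum_\sigma s\,t_\sigma(\psi'')f_\sigma.$$
By Lemma \ref{lem:vimo}, the values of the three terms at $(0,\bv,0)$ are
$$\psi(\bv,0)-\psi(0,\bv),\qquad\delta(0,v_r)\psi'(\bv),\qquad-\delta(0,v_1)\psi''(\bv).$$
When $\chi_r=0$ we have $\psi'(\bv)=(\psi(\bv)-\psi(v_1,\dots,v_{r-1},0))/x_r$, and similarly for $\psi''$. So the sum is \eqref{eq:D} at $\tau=0$, as claimed. By (i), $\Psi\in[f_\infty,\f]$ implies $D=0$.

Now suppose that $\Psi\notin[f_\infty,\f]$. Choose a $\Gamma$-invariant Lie element $\eta$ of weight $n$ for which the lowest depth $d+1$ occurring in $\Xi=\Psi-[f_\infty,\eta]$ is as large as possible. By Lemma \ref{lem:vimo} (4), the depth $d+1$ part of $\Xi$ is given by an alternal $F_0(u_0,\dots,u_d)\neq0$. Since $\Xi$ is $\Gamma$-invariant, $F_0$ vanishes unless the $C$-component of $\sum u_i$ is zero.

Suppose that $F_0$ vanished on $\sum u_i=0$. Then it would be the product of the $K$-component of $\sum u_i$ and an alternal mould with the same support condition. The depth $d+1$ part of $\Xi$ would be $[f_0,\eta']$ for a $\Gamma$-invariant Lie element $\eta'$, and $\eta+\eta'$ would contradict the choice of $\eta$. So $F_0$ does not vanish on $\sum u_i=0$. By (i) and (ii), $D=\rho(\Xi)$ is non-zero, and its part of lowest depth is $F_0(-v_1,v_1-v_2,\dots,v_d)$. The linear shuffle relations hold with $F(u_0,\dots,u_d)=F_0(-u_0,\dots,-u_d)$.
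\end{proof}

\begin{rem}\label{rem:red}
For $N=1$, the equation $D=0$ reads $[f_1,\psi]^\flat=0$. These are the adjoint reduction relations of \cite{A2}.
\end{rem}

\subsection{The coproduct of $D$}\label{sec:coproduct}
Let $\partial=\ad(e)$, so that
$$(\partial A)(v_1,\dots,v_r)=A(v_2,\dots,v_r)-A(v_1,\dots,v_{r-1}).$$
Define $\mathcal D\in\M_1\otimes\M$ and $\mathcal E\in\M\otimes\M_1$ by
$$\mathcal D(v;\bv)=D(\bv-v),\qquad\mathcal E(\bv;v)=\delta(0,v)\frac{D(\bv-v)-D(\bv)}{x}.$$
A superscript $21$ denotes the exchange of the two tensor factors.

\begin{prop}\label{prop:coproduct}
If $[f_1,\psi]\in\addmr_0$, then
\begin{align}
\mathcal D+\mathcal D^{21}&=(\partial\otimes1+1\otimes\partial)\B,\label{eq:main1}\\
\bar\Delta D&=\mathcal E+\mathcal E^{21}.\label{eq:main2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:B} and \eqref{eq:PQ}, we have $\bar\Delta P(\tau)=\bar\Delta Q(\tau)=\B$ for every $\tau$. Since $G_\chi$ is symmetril,
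\begin{equation}\label{eq:Dtilde}
\Delta_*\widetilde D_\chi=\widetilde D_\chi\otimes G_\chi+G_\chi\otimes\widetilde D_\chi+[\B,G_\chi\otimes G_\chi].
\end{equation}
Apply $\sum_\chi\Res$. By \eqref{eq:res} the left hand side gives $0$. By \eqref{eq:division} and \eqref{eq:res}, the first two terms on the right give $\mathcal D^{21}$ and $\mathcal D$. The last term gives $[\B,e\otimes1+1\otimes e]$, because $\sum_\chi\Res G_\chi=e$. This proves \eqref{eq:main1}.

Next take the coefficient of $z^0$ in \eqref{eq:Dtilde} with $\chi=0$. The last term is $O(z^{-1})$ and does not contribute. By \eqref{eq:division}, the first term gives $D\otimes1+\mathcal E$, and the second gives $1\otimes D+\mathcal E^{21}$. This proves \eqref{eq:main2}.
\end{proof}

\subsection{A rigidity statement}\label{sec:rigid}
A function on $V$ is called \emph{affine} if it has the form $\lambda x+\lambda'$. Since $C$ is finite, an element of $\M_1$ is affine as soon as all its second differences vanish.

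\begin{prop}\label{prop:rigid}
Let $d\geq3$ and $W\in\M_d$. Assume that
\begin{enumerate}
\item[(a)] $W$ satisfies the linear shuffle relations,
\item[(b)] $W$ is alternal,
\item[(c)] $W\in\partial\M_{d-1}$,
\item[(d)] $\theta_\tau W-W\in\partial^{d-1}\M_1$ for every $\tau\in V$.
\end{enumerate}
Then $W=0$.
\end{prop}

\begin{proof}
Put $\epsilon_i=(-1)^{i-1}\binom{d-1}{i-1}$. Since $d\geq3$, we have $\sum\epsilon_i=\sum i\epsilon_i=0$. Condition (d) says that for each $\tau$ there is $h_\tau\in\M_1$ with
\begin{equation}\label{eq:T}
W(\bv+\tau)-W(\bv)=\sum_{i=1}^d\epsilon_ih_\tau(v_i).
\end{equation}
By (a) and \eqref{eq:antipode}, $W(\bv)=(-1)^dW(-v_d,\dots,-v_1)$. Together with (b) and \eqref{eq:antipode}, this gives
\begin{equation}\label{eq:odd}
W(-\bv)=-W(\bv).
\end{equation}
Let $\ba=(a_1,\dots,a_{d-1})\in V^{d-1}$ and $b\in V$. Shuffle the letter $-b$ into the word $(a_1,a_2-a_1,\dots,b-a_{d-1})$. Then (a) gives
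\begin{equation}\label{eq:R}
W(\ba,b)+W(-b,\ba-b)+\sum_{j=1}^{d-1}W(a_1,\dots,a_j,a_j-b,\dots,a_{d-1}-b)=0.
\end{equation}

\underline{\textsf{Step 1:}} We show that $W$ is translation invariant. Fix $\tau$ and $a_2,\dots,a_{d-1}$. Write $\sim$ for equality of functions of $(a_1,b)$ up to the sum of a function of $a_1$ and a function of $b$. We compute the change of each term of \eqref{eq:R} when $\ba$ is replaced by $\ba+\tau$.

By (c), the change of the first term is $\sim0$. For the second term, \eqref{eq:T} with translation $-b$ shows that, for $c\in V$,
$$W(c-b,\ba-b)=W(c,\ba)+\epsilon_1h_{-b}(c)+\sum_{i=1}^{d-1}\epsilon_{i+1}h_{-b}(a_i).$$
Comparing $c=-\tau$ with $c=0$ gives $W(-\tau-b,\ba-b)\sim W(-b,\ba-b)$. Using \eqref{eq:T} once more, we get
$$W(-b,\ba-b+\tau)-W(-b,\ba-b)\sim\epsilon_2h_\tau(a_1-b).$$
In each term of the sum over $j$, all arguments are translated by $\tau$. By \eqref{eq:T}, the change is $\sim\epsilon_2h_\tau(a_1-b)$ for $j=1$ and $\sim0$ for $j\geq2$.

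Altogether $2\epsilon_2h_\tau(a_1-b)\sim0$. Hence $h_\tau$ is affine, and \eqref{eq:T} becomes
$$W(\bv+\tau)-W(\bv)=\lambda_\tau\sum_i\epsilon_ix_i\qquad(\lambda_\tau\in K).$$
The function $\sum\epsilon_ix_i$ is translation invariant, so $\lambda_\tau$ is additive in $\tau$. On the other hand $\lambda_{-\tau}=\lambda_\tau$ by \eqref{eq:odd}. Therefore $\lambda_\tau=0$.

\underline{\textsf{Step 2:}} We show that $W$ is a Lie polynomial in $e$ and $\ell$, where $\ell\in\M_1$ is the function $x$. Replace $\ba$ by $\ba+\tau$ in \eqref{eq:R} again. By Step 1 the sum over $j$ does not change, and we obtain
$$W(\ba,b-\tau)-W(\ba,b)=W(0,\ba)-W(0,\ba+\tau).$$
The right hand side does not depend on $b$. So $W$ is affine in its last variable.

Choose a basis of $\M_1$ containing $e$ and $\ell$, and expand $W$ in words. Then every word of $W$ ends in $e$ or $\ell$. For a letter $y$ and words $w,w'$, a Lie element satisfies
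$$\langle W|wyw'\rangle=\langle W|(w\sh S(w'))\,y\rangle,$$
where $\sh$ is the shuffle product and $S$ is the antipode of the tensor algebra (cf.\ \cite[Chapter 1]{Reu}). So by (b), no letter other than $e$ and $\ell$ occurs in $W$.

\underline{\textsf{Step 3:}} By Step 2, $W$ is a polynomial of degree $\leq1$ in each $x_i$. Put $b=0$ in \eqref{eq:R}. The square of the $K$-component of $a_j$ occurs only in the $j$-th term of the sum, where it comes from the words of $W$ having $\ell$ at both positions $j$ and $j+1$. Hence no word of $W$ contains $\ell\ell$.

Let $\sum c_{i_0,\dots,i_k}e^{i_0}\ell e^{i_1}\cdots\ell e^{i_k}$ be the part of $W$ of degree $k\geq2$ in $\ell$. It is a Lie element, so the polynomial $\sum c_{i_0,\dots,i_k}z_0^{i_0}\cdots z_k^{i_k}$ is translation invariant. This polynomial vanishes at $z_1=0$, hence it is zero. Thus $W$ is a multiple of $\ad(e)^{d-1}\ell$, that is, $W=c\sum\epsilon_ix_i$. The coefficient of the $K$-component of $b$ in \eqref{eq:R} is now
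$$c\Bigl(\epsilon_d-\sum_i\epsilon_i-\sum_i(i-1)\epsilon_i\Bigr)=c\,\epsilon_d.$$
Therefore $c=0$.
\end{proof}

\subsection{Vanishing of $D$}\label{sec:vanish}
We now combine the three preceding subsections.

\begin{thm}\label{thm:D}
If $[f_1,\psi]\in\addmr_0$, then $D=0$.
\end{thm}

\begin{proof}
We write $\B_{i,j}$ for the component of $\B$ in $\M_i\otimes\M_j$. It vanishes if $i=0$ or $j=0$.

\underline{\textsf{Step 1:}} The depth two part of $D$ vanishes. Indeed, translation invariance in \eqref{eq:B} gives $\B_{1,1}(v;v')=m(v-v')$ for some $m\in\M_1$. Since $\Delta_*$ is cocommutative, $m$ is even. By the first equation of \eqref{eq:B}, $m$ is odd. So $\B_{1,1}=0$, and the component of \eqref{eq:main1} in $\M_1\otimes\M_2$ gives the claim.

\underline{\textsf{Step 2:}} The depth one part $g$ of $D$ vanishes. By Step 1 and \eqref{eq:Delta1}, the component of \eqref{eq:main2} in $\M_1\otimes\M_1$ reads
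\begin{equation}\label{eq:g}
\delta(v_1,v_2)\frac{g(v_1)-g(v_2)}{x_1-x_2}=\delta(0,v_2)\frac{g(v_1-v_2)-g(v_1)}{x_2}+\delta(0,v_1)\frac{g(v_2-v_1)-g(v_2)}{x_1}.
\end{equation}
By homogeneity $g(x,\chi)=c_\chi x^{n-1}$, and we recall that $n\geq2$. Taking $\chi_1\neq0=\chi_2$ gives $c_{\chi_1}=0$. Taking $\chi_1=\chi_2=0$ and $x_1=x_2=1$ gives $(n-1)c_0=-2c_0$. So $g=0$.

\underline{\textsf{Step 3:}} Suppose that $D\neq0$, and let $W\in\M_d$ be its non-zero part of lowest depth. Then $d\geq3$. We check the hypotheses of Proposition \ref{prop:rigid}.

Condition (a) is Proposition \ref{prop:special}. The right hand side of \eqref{eq:main2} has total depth $>d$. The part of total depth $d$ of its left hand side is the reduced coproduct of $W$ for the coproduct in which $\M_1$ is primitive. This gives (b).

The components of \eqref{eq:main1} in $\M_i\otimes\M_{d+1-i}$, for $1\leq i\leq d-1$, are
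\begin{gather}
\theta_\tau W=\partial\bigl(\B_{1,d-1}(\tau;\,\cdot\,)\bigr)\qquad(\tau\in V),\label{eq:chain1}\\
(\partial\otimes1)\B_{i-1,d+1-i}+(1\otimes\partial)\B_{i,d-i}=0\qquad(2\leq i\leq d-1).\label{eq:chain2}
\end{gather}
Taking $\tau=0$ in \eqref{eq:chain1} gives (c). Now fix $\tau$, and define a linear form on $\bigoplus_{i\geq1}\M_i$ by
$$\lambda(A)=A(\tau,0,\dots,0)-A(0,\dots,0).$$
It satisfies $\lambda\circ\partial=-\lambda$. Put $B_i=(\lambda\otimes1)\B_{i,d-i}\in\M_{d-i}$. Then \eqref{eq:chain1} gives $\theta_\tau W-W=\partial B_1$, and \eqref{eq:chain2} gives $B_{i-1}=\partial B_i$. Hence $\theta_\tau W-W=\partial^{d-1}B_{d-1}$, which is (d).

Proposition \ref{prop:rigid} now gives $W=0$, a contradiction.
\end{proof}

\begin{rem}
Step 2 needs $g$ to be free of poles. For $N=1$, equation \eqref{eq:g} has the polar solution $g=1/x$. This is the depth one part of the mould $\mathsf{paj}$, which in \cite{FHK} gives a mould-theoretic associator that comes from no series.
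\end{rem}

\section{Comparison of $\AdDMR_0$ and $\DMR_0$}

The Lie algebras are compared in \S\ref{sec:Lie} and the groups in \S\ref{sec:group}. In \S\ref{sec:mu} we allow $\zeta(2)\neq0$.

\subsection{The Lie algebras}\label{sec:Lie}
Once $D$ vanishes, the error term $\B$ comes from a constant mould.

\begin{thm}\label{thm:Lie}
The map $\psi\mapsto[f_1,\psi]$ is a bijection from $\dmr_0$ onto $\addmr_0$.
\end{thm}

\begin{proof}
All conditions are homogeneous, so let $\psi$ be normalised of weight $n$. For $n=1$, we have $\psi\in\dmr_0$ and $[f_1,\psi]\in\addmr_0$ in every case. Let $n\geq2$.

Assume $\psi\in\dmr_0$. Then $\psi_\corr$ is a multiple of $e^n$, and it vanishes for even $n$ by \eqref{eq:even}. So $\theta_\tau\iota(\psi_\corr)=-\psi_\corr$. By Proposition \ref{prop:quasi}, $[f_1,\psi]_\#(\tau)=\psi_*+\theta_\tau\iota(\psi_*)$, which is alternil.

Conversely, assume $[f_1,\psi]\in\addmr_0$. By Theorem \ref{thm:D} we have $D=0$. In depth one this says $\psi(v,0)=\psi(0,v)$, which is \eqref{eq:even}. Moreover \eqref{eq:main1} gives
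$$\bar\Delta[e,\pi_Y\psi]=(\partial\otimes1+1\otimes\partial)\B=0.$$
Let $\mathfrak n$ be the Lie algebra of alternil moulds. By the theorems of Milnor--Moore and Poincar\'e--Birkhoff--Witt, $\M=\mathfrak n\oplus\M'$, where $\M'$ is spanned by the powers $\xi^k$ with $\xi\in\mathfrak n$ and $k\neq1$. Both summands are graded by weight and stable under $\ad(e)$. Since $[e,\pi_Y\psi]\in\mathfrak n$, the $\M'$-component of $\pi_Y\psi$ commutes with $e$. It is therefore a multiple of $e^n$.

Thus $\xi=\pi_Y\psi+cY_{1,1}^n$ is alternil for some $c\in K$. By Newton's identities in the harmonic algebra, every alternil $\xi$ satisfies
$$\langle\xi|Y_{1,1}^n\rangle=\frac{(-1)^{n-1}}{n}\langle\xi|Y_{n,1}\rangle.$$
As $\langle\psi|f_1^n\rangle=0$, this gives $c=(-1)^{n-1}\zeta_\psi(n)/n$. Hence $\xi=\psi_*$, and $\psi\in\dmr_0$.
\end{proof}

\begin{cor}\label{cor:special}
Let $N$ be arbitrary and $\psi\in\dmr_0$. The derivation $f_0\mapsto0$, $f_\sigma\mapsto[f_\sigma,t_\sigma\psi]$ sends $f_\infty=f_0-\sum_\sigma f_\sigma$ into $[f_\infty,\f]$.
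\end{cor}

\begin{proof}
The image of $f_\infty$ is $-\Psi$. In weight one, $\Psi=0$ because $\psi$ is normalised. In higher weight, apply Theorems \ref{thm:Lie} and \ref{thm:D} and Proposition \ref{prop:special}.
\end{proof}

\subsection{The groups}\label{sec:group}
We pass to groups by induction on the weight, using Racinet's theorem.

\begin{thm}\label{thm:group}
For every $N\geq1$ and every commutative $\Q$-algebra $R$, the map $\Phi\mapsto\Phi^{-1}f_1\Phi$ is a bijection from $\DMR_0(R)$ onto $\AdDMR_0(R)$.
\end{thm}

\begin{proof}
Let $\Phi\in\DMR_0(R)$ and put $E=\exp(\Phi_\corr)$. This series in $e$ is translation invariant, and $\iota(E)E=1$ by \eqref{eq:evenzeta}. So Proposition \ref{prop:quasi} gives
$$(\Phi^{-1}f_1\Phi)_\#(\tau)=\theta_\tau\iota(\Phi_*)\cdot\Phi_*,$$
which is symmetril. Hence the map is well defined (cf.\ \cite{J1}). Its injectivity was noted after Definition \ref{def:Ad}.

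Let $\Phi$ be normalised and group-like with $\Theta=\Phi^{-1}f_1\Phi\in\AdDMR_0(R)$. We show by induction on $n$ that there is $\Phi'\in\DMR_0(R)$ with $\Phi\equiv\Phi'$ modulo weight $\geq n$. For $n=1$ take $\Phi'=1$.

Given $\Phi'$, let $\psi$ be the weight $n$ part of $\Phi-\Phi'$. It is a normalised Lie element, because $\Phi$ and $\Phi'$ are normalised and group-like. Put $\Theta'=\Phi'^{-1}f_1\Phi'$. Then $\Theta-\Theta'\equiv[f_1,\psi]$ modulo weight $>n+1$. The series $\Theta_\#$ and $\Theta'_\#$ are group-like with constant term $1$, and they agree in weight $<n$. Hence their difference in weight $n$, which is $[f_1,\psi]_\#$, is primitive. This condition is linear and defined over $\Q$, so $\psi\in R\otimes\dmr_0$ by Theorem \ref{thm:Lie}. By Theorem \ref{thm:Racinet} and \eqref{eq:step}, the series $\exp^\circledast(\psi)\circledast\Phi'$ lies in $\DMR_0(R)$ and agrees with $\Phi$ in weight $\leq n$. This completes the induction.

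Each defining equation of $\DMR_0$ involves only finitely many weights. Therefore $\Phi\in\DMR_0(R)$.
\end{proof}

\begin{rem}
Identify $\Theta$ with the $\Gamma$-equivariant automorphism which fixes $f_0$ and sends $f_1$ to $\Theta$. Then $\circledast$ corresponds to composition. So $\AdDMR_0(R)$ is a group, $\addmr_0$ is a Lie algebra, and the bijections of Theorems \ref{thm:Lie} and \ref{thm:group} are isomorphisms. For $N=1$ this answers all three forms of Jarossay's question listed in \cite{A2}, namely for the group, the completed Lie algebra and the graded Lie algebra. By Remark \ref{rem:red}, Theorem \ref{thm:D} is the inclusion that was expected there.
\end{rem}

\subsection{The case $\zeta(2)\neq0$}\label{sec:mu}
Let $N=1$. Here $f_1$ is replaced by its exponential, as for the refined symmetric MZVs of \cite{H}. For $\mu\in R$ put
$$\Theta^\mu_\Phi=\Phi^{-1}\Bigl(\sum_{k\geq1}\frac{\mu^{k-1}f_1^k}{k!}\Bigr)\Phi.$$

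\begin{thm}\label{thm:mu}
A normalised group-like series $\Phi$ over $R$ lies in $\DMR_\mu(R)$ if and only if $(\Theta^\mu_\Phi)_\#$ is group-like for $\Delta_*$.
\end{thm}

\begin{proof}
The computation in Proposition \ref{prop:quasi} gives
$$(\Theta^\mu_\Phi)_\#(\tau)=\theta_\tau\iota(\pi_Y\Phi)\cdot\frac{\exp(\mu e)-1}{\mu e}\cdot\pi_Y\Phi.$$
Let $\Phi\in\DMR_\mu(R)$. The double shuffle relations imply Euler's formula $\zeta_\Phi(2m)=-B_{2m}\mu^{2m}/(2\,(2m)!)$, where $B_{2m}$ is the Bernoulli number (cf.\ \cite[\S2.3]{BR}). So $E=\exp(\Phi_\corr)$ satisfies $\iota(E)E=\sinh(\mu e/2)/(\mu e/2)$. Hence
$$(\Theta^\mu_\Phi)_\#(\tau)=\theta_\tau\iota(\Phi_*)\cdot\exp(\mu e/2)\cdot\Phi_*,$$
which is symmetril.

For the converse, run the induction of Theorem \ref{thm:group} from any element of $\DMR_\mu(R)$. Such an element exists by Theorem \ref{thm:Racinet}, and $\DMR_\mu(R)$ is stable under $\DMR_0(R)$. If $\Phi-\Phi'\equiv\psi$ modulo weight $>n$, we still have $\Theta^\mu_\Phi-\Theta^\mu_{\Phi'}\equiv[f_1,\psi]$ modulo weight $>n+1$. The rest of the argument is unchanged.
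\end{proof}

\end{document}
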